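# A short proof of the splitting formula for the two-dimensional heteroclinic connection of the Hopf-zero singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá, Castejón and Seara proved an asymptotic formula for the exponentially small distance between the two-dimensional invariant manifolds in an analytic unfolding of the Hopf-zero singularity. We give a short self-contained proof that covers both the conservative and the dissipative case. It solves no inner equation and straightens no vector field. The Stokes constant is obtained from the Cauchy criterion, by comparing two values of the parameter. The proof also improves the error term from $O(1/|\log\mu|)$ to $O(\sqrt\mu)$.

## 1. The result

Write $\bar\xi=(\bar x,\bar y)=\bar r(\cos\bar\theta,\sin\bar\theta)$ and $J(x,y)=(y,-x)$. We study the family

$$
\begin{aligned}
\dot{\bar\xi}&=(\nu-\beta\bar z)\bar\xi+(\alpha+\alpha_1\nu+\alpha_2\mu+\alpha_3\bar z)J\bar\xi+(f,g),\\
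\dot{\bar z}&=-\mu+\bar z^2+\gamma_2\bar r^2+\gamma_3\mu^2+\gamma_4\nu^2+\gamma_5\mu\nu+h .
\end{aligned}\tag{1}
$$

Here $\alpha,\beta,\gamma_2>0$, and $f,g,h$ are real analytic and $O(|(\bar x,\bar y,\bar z,\mu,\nu)|^3)$. This is the system of [2], where $\alpha,\beta$ are called $\alpha_0,\beta_1$. In the *conservative case*, $\nu=0$ and the field is divergence free, which forces $\beta=1$. In the *dissipative case*, $\nu$ is a free parameter.

Let $k=\sqrt{\gamma_2/(\beta+1)}$. Let $f_3,g_3,h_3$ be the cubic parts of $f,g,h$ at $\mu=\nu=0$, and let $\langle\cdot\rangle$ denote the mean over the angle. Define $a_1,a_2,b_1,b_2$ by

$$
\langle\bar xf_3+\bar yg_3\rangle=\bar r^2(a_1k^2\bar r^2+a_2\bar z^2),\qquad
\langle h_3\rangle=\bar z\,(b_1k^2\bar r^2+b_2\bar z^2),
$$

and put

$$
\ell=\frac{2(a_2-a_1+b_1-b_2)}{3\beta+2},\qquad
L_0=\frac{(\beta+1)\ell+b_2-b_1}{\beta},\qquad
L(u)=\frac{b_2}{2\beta}\sinh^2\beta u,
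$$

$$
\vartheta(u,\mu)=\frac{\alpha u}{\sqrt\mu}+\frac{\alpha_3+\alpha L_0}{\beta}\Big(\log\cosh\beta u-\frac12\log\mu\Big)+\alpha L(u).
$$

**Theorem.**

**(a)** *Let $\nu/\sqrt\mu$ stay in a compact subset of $\{\lambda:\lambda^2<\beta^2(1-\gamma_4\lambda^2)\}$. For small $\mu>0$, system (1) has two saddle-foci $S_\pm$. The unstable manifold $W^-$ of $S_-$ and the stable manifold $W^+$ of $S_+$ are two-dimensional.*

**(b)** *There are real constants $C_1,C_2$ and a function $\nu_0(\mu)=O(\mu)$, with $\nu_0\equiv0$ in the conservative case, such that the following holds. Fix $T_0>0$. Let $\mu>0$ be small, $\nu=\nu_0(\mu)$ and $|u|\le T_0$. Then $W^\pm$, followed from $S_\pm$, first meets the plane $\bar z=\sqrt\mu\tanh\beta u$ in a curve $\bar r=\bar r^\pm(u,\bar\theta)$. Uniformly in $u$ and $\bar\theta$,*

$$
\bar r^--\bar r^+=k\Big(\frac{\cosh\beta u}{\sqrt\mu}\Big)^{1+\frac2\beta}e^{-\frac{\alpha\pi}{2\beta\sqrt\mu}}
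\Big[C_1\cos(\bar\theta+\vartheta)+C_2\sin(\bar\theta+\vartheta)+O(\sqrt\mu)\Big].
$$

In [2] the range in (a) is written $|\nu|<\beta\sqrt\mu$, which is exact for the truncated system. For the full system it has to be read as above, because $\gamma_4\nu^2$ can be comparable to $\mu$ and cubic terms move the boundary by $O(\mu)$. This does not affect (b), where $\nu=O(\mu)$.

### Earlier work

Part (b), with error $O(1/|\log\mu|)$, is Theorem 1.1 of Baldomá, Castejón and Seara [2]. To my knowledge theirs is the only previous proof. It takes from [1] the construction of the manifolds in complex domains, together with a straightening map and an integrating factor for their difference. It then constructs the same three objects for an inner equation and matches the two families of objects. Each construction is a fixed point problem for a partial differential equation.

Kristiansen [3] recently gave a new proof, with error $O(\sqrt\mu)$, of the analogous formula for the *one-dimensional* manifolds. He does not treat the two-dimensional problem.

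### What is new

The proof and the error term are new. The proof has three steps.

1. We transport the local invariant manifolds by a nonautonomous planar ordinary differential equation. One integration bounds them. A second compares them at two values of the parameter (§4).
2. Their difference is studied on a single vertical segment of complex time, where it satisfies a perturbed Cauchy–Riemann equation. An elementary inequality (Lemma 4) shows that only the first harmonic reaches the real domain.
3. The same inequality shows that the normalized amplitude of this harmonic satisfies the Cauchy criterion as $\mu\to0$ (§6).

The only fixed point argument in a function space is Perron's proof of the local stable manifold theorem. No result of [1], [2] or [3] is used.

Several ideas are borrowed. Continuing the manifolds up to a complex singularity goes back to Lazutkin [4]. The linear equation for the difference of two invariant graphs is due to Sauzin [5] and is central in [1, 2]. Removing the mean by the choice of $\nu$, or by volume preservation, is as in [1]. Extension by the flow, and the use of hyperbolicity and reality along the imaginary axis, appear in [3] for the one-dimensional problem.

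## 2. Normal form and an almost invariant sphere

Put $\delta=\sqrt\mu$.

**Proof of (a).** For $\bar z,\nu=O(\delta)$, the implicit function theorem solves $\dot{\bar\xi}=0$ with $\bar\xi=O(\delta^3)$. The remaining equation is $\bar z^2=\mu-\gamma_4\nu^2+O(\delta^3)$. It has two simple roots $z_\pm=\pm\sqrt{\mu-\gamma_4\nu^2}+O(\mu)$. There the Jacobian is block diagonal up to $O(\mu)$. Its eigenvalues are $2z_\pm+O(\mu)$ and a non-real pair with real part $\nu-\beta z_\pm+O(\mu)$. The hypothesis gives the required signs. ∎

Give the coordinates weight 1 and the parameters $\mu,\nu$ weight 2. Let $O_n$ denote a real analytic germ whose monomials all have weight at least $n$.

The linear part of (1) at $\mu=\nu=0$ generates rotations. Its Lie bracket is therefore invertible on the cubic vector fields of zero rotational average. So a cubic change of variables replaces $(f_3,g_3,h_3)$ by its average, and otherwise alters (1) only by $O_4$. We combine this change with a scaling and a translation:

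$$
\xi=(x,y)=k\bar\xi+\text{cubic terms},\qquad z=\bar z+\tfrac12b_2\mu+\text{cubic terms}.\tag{2}
$$

With $\xi=r(\cos\theta,\sin\theta)$ and $\hat\nu=\nu+\frac12\beta b_2\mu$, the system becomes

$$
\begin{aligned}
\dot\xi&=(\hat\nu-\beta z+a_1r^2+a_2z^2)\xi+(\alpha+\alpha_3z+O_2)J\xi+O_4,\\
\dot z&=(z^2-\mu)(1+b_2z)+r^2(1+\beta+b_1z)+O_4 .
\end{aligned}\tag{3}
$$

Define

$$E=r^2(1+\ell z)+z^2-\mu .$$

Eliminating first $z^2-\mu$ and then $r^2$ gives two expressions for $\dot z$:

$$
\begin{aligned}
\dot z&=(1+b_2z)E+r^2\big(\beta+(b_1-b_2-\ell)z\big)+O_4\\
&=(1+\beta+O_1)E+\beta(\mu-z^2)(1-L_0z)+O_4 .
\end{aligned}\tag{4}
$$

Insert the first into $\dot E=(1+\ell z)\frac{d}{dt}r^2+(2z+\ell r^2)\dot z$. This gives

$$
\dot E=(2z+O_2)E+r^2\Big[2\hat\nu+(2a_1+\beta\ell)r^2+2\big(a_2+b_1-b_2-(\beta+1)\ell\big)z^2\Big]+O_5 .
$$

By the choice of $\ell$, the coefficients of $r^2$ and $z^2$ in the bracket are equal. Since $r^2+z^2=\mu+E+O_3$, we obtain

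$$
\dot E=\Lambda E+2\sigma r^2+\mathcal E,\qquad \Lambda=2z+O_2,\qquad\mathcal E=O_5,\tag{5}
$$

where

$$\sigma=\nu+\big(a_1+\tfrac12\beta(\ell+b_2)\big)\mu .$$

In the conservative case the averaged cubic field is divergence free, so $b_1=-4a_1$ and $a_2=-\frac32b_2$. With $\beta=1$ this gives $\ell=-2a_1-b_2$, and hence $\sigma=0$.

Choose $K_0>0$ such that $|\mathcal E|\le K_0\delta^5$ whenever $|x|,|y|,|z|\le2\delta$, $|\sigma|\le\mu$ and $\delta$ is small. From now on the parameters are $(\delta,\sigma)$, restricted by

$$|\sigma|\le M\delta^3,\qquad M=(1+\beta/2)K_0 .\tag{6}$$

In particular $\nu=O(\mu)$.

## 3. Complex coordinates

Put

$$
T=\frac{\pi}{2\beta\delta},\qquad Z(s)=\delta\coth\beta\delta s,\qquad \rho(s)=\frac{\delta}{i\sinh\beta\delta s}.
$$

Then $Z^2+\rho^2=\mu$, $Z'=\beta\rho^2$ and $\rho'=-\beta Z\rho$. We work on the sets

$$
D=\{s:\ |\operatorname{Re}s|\le NT,\ \ \kappa\le-\operatorname{Im}s\le T\},\qquad
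D^\pm=\{s\in D:\ \pm\operatorname{Re}s\ge-N|\operatorname{Im}s|\}.
$$

They grow as $\delta$ decreases. The bottom edge of $D$ corresponds to real points:

$$Z=\delta\tanh\beta\delta t,\qquad\rho=\delta/\cosh\beta\delta t\qquad\text{for }s=t-iT .$$

The set $D^+\cap D^-$ contains this edge and the vertical segment from $-i\kappa$ to $-iT$. On $D$ we have $\operatorname{Re}\rho>0$, and we use the principal branch of $\log\rho$.

We choose $N$ large depending on $T_0$, then $\kappa$ large, and finally $\delta$ small. Constants $K$, and those implied by $O(\cdot)$, do not depend on $(\delta,\sigma)$. In §§3–4 they do not depend on $\kappa$ either. "Holomorphic on a closed set" means holomorphic near it. Note that $\delta|s|\le K$ on $D$.

We keep track of the size of a function and of its dependence on the parameters at the same time. A tilde denotes the same object at a second parameter value $(\tilde\delta,\tilde\sigma)$ satisfying (6), with $0<\tilde\delta\le\delta$.

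**Definition.** A family $\phi$ of holomorphic functions of $s$, and possibly of further variables, belongs to $\mathcal R_n$ if

$$|\phi|\le K|s|^{-n}\qquad\text{and}\qquad|\phi-\tilde\phi|\le K\delta^2|s|^{2-n}$$

on the domain of $\phi$, for all such pairs of parameters.

Clearly $\mathcal R_m\mathcal R_n\subset\mathcal R_{m+n}$, and $\mathcal R_n\subset\mathcal R_m$ if $m\le n$. For large $\kappa$, a fixed analytic germ evaluated at elements of $\mathcal R_1$ lies in $\mathcal R_0$, because it is bounded and Lipschitz near the origin.

The variable $w=\beta\delta s$ stays in the fixed rectangle $|\operatorname{Re}w|\le N\pi/2$, $|\operatorname{Im}w|\le\pi/2$. There $w\coth w$ and $\log(w/\sinh w)$ are holomorphic and even. Hence

$$\beta sZ=1+O(\delta^2|s|^2),\qquad\log\rho=-\log(i\beta s)+O(\delta^2|s|^2).$$

Together with (6), this gives

$$
Z\in\mathcal R_1,\qquad\rho^\lambda\in\mathcal R_{\operatorname{Re}\lambda}\ \ \text{for each }\lambda\in\mathbb C,\qquad\mu,\nu\in\mathcal R_2,\qquad\sigma\in\mathcal R_3.\tag{7}
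$$

Let $c=\alpha_3+\alpha L_0$ and $p=3+2/\beta$. Introduce local coordinates $(s,\psi,v)$, with $\psi$ taken modulo $2\pi$, by

$$
z=Z(s),\qquad\theta=\psi+\frac c\beta\log\rho(s),\qquad r=\rho\sqrt{\frac{1+\rho v}{1+\ell Z}} .\tag{8}
$$

The last equation says that $E=\rho^3v$.

**Lemma 1.** *For $s\in D$, $|\operatorname{Im}\psi|\le6$ and $|v|\le1$, the orbits of (3) satisfy*

$$
\frac{dv}{ds}=p\beta Zv+F,\qquad\frac{d\psi}{ds}=-\alpha+G,\qquad\text{with }F\in\mathcal R_2,\quad G\in v\mathcal R_1+\mathcal R_2.\tag{9}
$$

**Proof.** By (7) and (8), we have $x,y,z,r\in\mathcal R_1$ and $1/r\in\mathcal R_{-1}$. A germ $O_n$ is a finite sum of monomials of weight at least $n$ multiplied by analytic germs. So it becomes an element of $\mathcal R_n$.

Dividing the second line of (4) by $Z'=\beta\rho^2$ gives $\dot s\in1-L_0Z+v\mathcal R_1+\mathcal R_2$. Hence

$$1/\dot s\in1+L_0Z+v\mathcal R_1+\mathcal R_2 .$$

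By (3), $\dot\theta=(x\dot y-y\dot x)/r^2\in-\alpha-\alpha_3Z+\mathcal R_2$. By (5), $\dot E\in2ZE+\mathcal R_5$. Therefore

$$\frac{d\theta}{ds}\in-\alpha-cZ+v\mathcal R_1+\mathcal R_2,\qquad\frac{dE}{ds}\in2ZE+\mathcal R_5 .$$

Now use $\rho'=-\beta Z\rho$ and $p\beta=2+3\beta$. ∎

Write $F(V)$ for $F(s,\psi,V(s,\psi))$, and likewise for $G$. A graph $v=V(s,\psi)$ is invariant exactly when

$$\mathcal N(V):=\partial_sV+(-\alpha+G(V))\partial_\psi V-p\beta ZV-F(V)=0.$$

For any two functions $V$ and $U$, subtraction gives

$$
\big[\partial_s+(-\alpha+G(V))\partial_\psi-B\big]\big(\rho^p(V-U)\big)=\rho^p\big(\mathcal N(V)-\mathcal N(U)\big),\tag{10}
$$

where, with $U_\lambda=U+\lambda(V-U)$,

$$B=\int_0^1\big[\partial_vF(U_\lambda)-\partial_vG(U_\lambda)\,\partial_\psi U\big]\,d\lambda .$$

## 4. The invariant manifolds

**Proposition 2.** *There are solutions $V^\pm\in\mathcal R_1$ of $\mathcal N(V)=0$ on $D^\pm\times\{|\operatorname{Im}\psi|\le2\}$, continuous in $\sigma$. Over the bottom edge and for real $\psi$ they are real, and their graphs are annuli in $W^\pm$. These annuli contain the first intersections of $W^\pm$ with $\{z=0\}$ and with the planes of the Theorem. Along the orbits joining the annuli to $S_\pm$ we have $E=O(\delta^4)$.*

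**Proof.** We treat $V=V^+$. For $V^-$, reverse time and start from the left edge of $D$.

*Step 1: the local manifold.* Near $(0,0,\delta)$ use the complex coordinates $\eta=\xi/\delta$, $\zeta=E/\delta^2$, and multiply time by $\delta$. On a fixed ball in these coordinates, $z/\delta=1+O(m)$ with $m=|(\eta,\zeta)|$. By (3), (5) and (6),

$$\dot\eta=A\eta+n_1,\qquad\dot\zeta=2\zeta+n_2,\qquad A=-\beta+(\alpha/\delta+\alpha_3)J,$$

where $n_1,n_2$ are holomorphic and

$$|n_1|\le K(m^2+\delta),\qquad|n_2|\le K(m+\delta)|\zeta|+K\delta^2 .$$

For real $t$ the matrix $e^{tJ}$ is unitary, so $\|e^{tA}\|=e^{-\beta t}$ for every $\delta$. The forward orbits that stay in the ball $m\le2\varepsilon$ are the solutions, in that ball, of Perron's equations

$$
\eta(t)=e^{tA}\eta_0+\int_0^te^{(t-t')A}n_1\,dt',\qquad\zeta(t)=-\int_t^\infty e^{2(t-t')}n_2\,dt'.
$$

On this ball $n_1,n_2$ have size $O(\varepsilon^2+\delta)$ and Lipschitz constant $O(\varepsilon+\delta)$. So for a small fixed $\varepsilon$, all small $\delta$ and $|\eta_0|<\varepsilon$, the equations define a contraction in the supremum norm.

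The initial points of the solutions form a locally invariant graph $\zeta=\chi(\eta)$, $|\eta|<\varepsilon$. The function $\chi$ is holomorphic, real for real $\eta$, and continuous in $\sigma$. The contraction estimate also applies to the $\limsup$ of the difference of two solutions, so all of them tend to the constant solution $S_+$. Finally, the second equation gives $\sup|\zeta|\le\frac12\sup|\zeta|+K\delta^2$. Thus $\zeta=O(\delta^2)$ along these orbits.

We take $\varepsilon$ so small that the real points of the ball lie above all the planes under consideration.

*Step 2: initial data.* On the right edge $\operatorname{Re}s=NT$ we have $|\rho|\le\delta/\sinh(N\pi/2)$, while $|\operatorname{Im}\theta|\le6+\pi|c|/(2\beta)$. Fix $N>2\beta(T_0+1)/\pi$ so large that the points (8) over this edge lie in the chart of Step 1, with $|\eta|<\varepsilon$.

There the local manifold has the equation $v=\delta^2\rho^{-3}\chi(\eta(s,\psi,v))$. The right side is $O(\delta)$ for $|v|\le1$. By Rouché's theorem there is a unique solution $v=V(s,\psi)=O(\delta)$, holomorphic near the edge.

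*Step 3: transport.* For $s\in D^+$ and $t\ge0$ we have $|s+t|\ge(|s|+t)/K$. Hence, for fixed $n>1$,

$$\int_0^\infty|s+t|^{-n}dt\le K|s|^{1-n}.\tag{11}$$

Solve (9) horizontally to the left, starting from $(s_1,\psi_1,V(s_1,\psi_1))$ with $s_1$ on or near the right edge and $|\operatorname{Im}\psi_1|\le5$. The first equation reads $(\rho^pv)'=\rho^pF$. So, as long as $s\in D^+$ and the solution stays in the domain of Lemma 1,

$$|v(s)|\le K|s|^p\big(\delta^{p+1}+|s|^{-p-1}\big)\le K/|s| .$$

It follows that $|G|\le K|s|^{-2}$ along the solution, and therefore

$$\psi(s)=\psi_1+\alpha(s_1-s)+O(1/\kappa).$$

Here $s_1-s$ is real. For large $\kappa$ the solution thus never reaches $|v|=1$ or $|\operatorname{Im}\psi|=6$, and it continues across $D^+$.

By Rouché's theorem, $\psi_1\mapsto\psi(s)$ takes each value with $|\operatorname{Im}\psi|\le4$ exactly once, counted with multiplicity. The transported surface is therefore a graph $v=V(s,\psi)$ over $D^+\times\{|\operatorname{Im}\psi|\le4\}$, with $|V|\le K/|s|$. Locally it is the image of the invariant surface of Step 2 under a holomorphic flow map. So $V$ is holomorphic and $\mathcal N(V)=0$. Cauchy's estimate gives $|\partial_\psi V|\le K/|s|$ for $|\operatorname{Im}\psi|\le3$.

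The construction preserves reality over the bottom edge, and continuity in $\sigma$. On the real annulus, $E=\rho^3V=O(\delta^4)$, and both $z$ and $\bar z$ increase along orbits. After leaving the annulus, forward orbits remain in the ball of Step 1. A circle $s=\text{const}$ is a closed transversal to the flow in $W^+\setminus\{S_+\}$. The orbit space of that flow is a circle, so this transversal meets every orbit. This proves the statement about first intersections.

*Step 4: two parameter values.* The function $\tilde V$ is defined on the domain of $V$. By Lemma 1 and (7), for $|\operatorname{Im}\psi|\le3$,

$$\mathcal N(\tilde V)=(G-\tilde G)(\tilde V)\,\partial_\psi\tilde V-p\beta(Z-\tilde Z)\tilde V-(F-\tilde F)(\tilde V)=O(\delta^2).$$

Apply (10) with $U=\tilde V$. Cauchy's estimate in $v$ gives $B=O(|s|^{-2})$. Take the solution of Step 3 that ends over a given point $(s,\psi)$ with $|\operatorname{Im}\psi|\le2$. It stays in $|\operatorname{Im}\psi|\le3$, and along it $\phi=\rho^p(V-\tilde V)$ satisfies

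$$\phi'=B\phi+O(\delta^2|s|^{-p}),\qquad\phi(s_1)=O(\delta^{p+1}).$$

By (11), $\int|B|\le K$, and so

$$|\phi|\le K\big(\delta^{p+1}+\delta^2|s|^{1-p}\big)\le K\delta^2|s|^{1-p}.$$

Thus $|V-\tilde V|\le K\delta^2|s|$, and $V\in\mathcal R_1$. ∎

Let $\Delta=V^--V^+$. By (10),

$$
\big[\partial_s+(-\alpha+G^-)\partial_\psi-B\big](\rho^p\Delta)=0,\qquad G^-=G(V^-).\tag{12}
$$

By Cauchy's estimates, differentiation in $\psi$ or $v$ preserves each class $\mathcal R_n$ on a smaller domain. So does the substitution of an element of $\mathcal R_1$ for $v$. Hence

$$G^-,\ B\in\mathcal R_2\qquad\text{on }(D^+\cap D^-)\times\{|\operatorname{Im}\psi|\le1\}.\tag{13}$$

## 5. The mean of the splitting

The plane $z=0$ corresponds to $s=-iT$, where $\rho=\delta$. For real $\psi$ put $\Delta_*(\psi)=\Delta(-iT,\psi)$.

**Lemma 3.** *There is a choice $\sigma=\sigma_0(\delta)$ satisfying (6), equal to $0$ in the conservative case, for which*

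$$|\langle\Delta_*\rangle|\le K\delta\sup|\Delta_*| .\tag{14}$$

**Proof.** *Conservative case.* The vector field $X$ of (3) preserves a volume form $\Omega=(1+O_2)\,dx\wedge dy\wedge dz$. So $\iota_X\Omega=d\omega$ near the origin, for some 1-form $\omega$. Each curve $v=V^\pm$ in $\{z=0\}$ bounds a disc in $W^\pm$, on which $\iota_X\Omega$ vanishes. Thus $\omega$ has zero integral over both curves, and the signed flux of $X$ between them is zero.

On $z=0$ we have $r\,dr=\frac12\delta^3dv$ and, by (4), $\dot z=\beta\mu(1+O(\delta))$. Therefore

$$\int_0^{2\pi}\!\!\int_{V^+}^{V^-}(1+O(\delta))\,dv\,d\psi=0,$$

which gives (14).

*Dissipative case.* Take $\sigma=M\delta^3$ and $H=E-K_0\delta^3z$. Consider the real orbits joining the annuli to $S_\pm$. On them $E=O(\delta^4)$, so $r^2+z^2=\mu+O(\delta^3)$ and $\dot z=\beta r^2+O(\delta^3)$. By (5) and the choice of $K_0$ and $M$,

$$\dot H-\Lambda H=2K_0\delta^3(r^2+z^2)+\mathcal E+O(\delta^6)>0 .$$

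Thus $H\exp(-\int_0^t\Lambda)$ is strictly increasing. Since $\pm\Lambda(S_\pm)>0$, it tends to $0$ as $t\to\pm\infty$ on $W^\pm$. Hence $H<0$ on the annulus in $W^+$ and $H>0$ on the annulus in $W^-$. On $z=0$ this says $\Delta_*>0$.

For $\sigma=-M\delta^3$, the same argument with $H=-E-K_0\delta^3z$ gives $\Delta_*<0$. By continuity, $\langle\Delta_*\rangle$ vanishes for some intermediate $\sigma$. Let $\sigma_0(\delta)$ be the smallest such value. ∎

From now on $\sigma=\sigma_0(\delta)$ and $\tilde\sigma=\sigma_0(\tilde\delta)$. This defines $\nu_0(\mu)=O(\mu)$. The function $\Delta_*$ is determined by the first intersections with $z=0$, so neither it nor $\nu_0$ depends on $T_0$.

## 6. The first harmonic

For a periodic function $\phi=\sum_j\phi_je^{-ij\psi}$ put $\|\phi\|=\sum_j|\phi_j|$. This norm is submultiplicative, and

$$\sup_{\psi\in\mathbb R}|\phi|\le\|\phi\|\le K\sup_{|\operatorname{Im}\psi|\le1}|\phi|$$

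for $\phi$ holomorphic in the strip. Let $P$ and $Q$ be the projections onto the modes $j\ge0$ and $j<0$. For a function $Y(\tau,\psi)$ with $\tau\in[\tau_1,\tau_2]$ put

$$[Y]=\sup_\tau\|Y\|+\alpha\int_{\tau_1}^{\tau_2}\|\partial_\psi Y\|\,d\tau .$$

**Lemma 4.** *If $Y$ is smooth and $q=\partial_\tau Y+i\alpha\partial_\psi Y$, then*

$$[Y]\le2\Big(\|PY(\tau_1)\|+\|QY(\tau_2)\|+\int_{\tau_1}^{\tau_2}\|q\|\,d\tau\Big).$$

**Proof.** The modes satisfy $Y_j'+\alpha jY_j=q_j$. Integrate each one in the direction in which it decays:

$$
\begin{aligned}
|Y_j(\tau)|&\le e^{-\alpha j(\tau-\tau_1)}|Y_j(\tau_1)|+\int_{\tau_1}^\tau e^{-\alpha j(\tau-t)}|q_j(t)|\,dt&&(j\ge0),\\
|Y_j(\tau)|&\le e^{-\alpha|j|(\tau_2-\tau)}|Y_j(\tau_2)|+\int_\tau^{\tau_2}e^{-\alpha|j|(t-\tau)}|q_j(t)|\,dt&&(j<0).
\end{aligned}\tag{15}
$$

So each of $\sup|Y_j|$ and $\alpha|j|\int|Y_j|$ is at most the value of $|Y_j|$ at the relevant endpoint plus $\int|q_j|$. Sum over $j$. ∎

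**Proposition 5.** *There is a constant $C\in\mathbb C$ such that*

$$\delta^pe^{\alpha T}\Delta_*(\psi)=2\operatorname{Re}\big(Ce^{-i\psi}\big)+O(\delta).$$

**Proof.** On the segment $s=-i\tau$, $\kappa\le\tau\le T$, define

$$Y(\tau,\psi)=e^{\alpha\tau+i\psi}\rho^p\Delta .$$

Equation (12) becomes

$$\partial_\tau Y+i\alpha\partial_\psi Y=q,\qquad q=A_1\partial_\psi Y+A_0Y,$$

with $A_1=iG^-$ and $A_0=G^--iB$. By (13),

$$\|A_n\|\le K\tau^{-2},\qquad\|A_n-\tilde A_n\|\le K\delta^2\qquad(n=0,1).\tag{16}$$

Consequently there is a constant $K_1$ such that, for any smooth $\phi$ on any subinterval $[\tau_1,\tau_2]$,

$$\int_{\tau_1}^{\tau_2}\|A_1\partial_\psi\phi+A_0\phi\|\,d\tau\le\frac{K_1}{\tau_1}[\phi].\tag{17}$$

Fix $\tau_0=\max(\kappa,12K_1)$. Constants may now depend on $\tau_0$. Since $\rho^p\Delta\in\mathcal R_{p+1}$,

$$\|Y(\tau_0)\|\le K,\qquad\|(Y-\tilde Y)(\tau_0)\|\le K\delta^2.\tag{18}$$

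*Step 1: $Y$ is bounded.* The function $e^{-i\psi}Y(T,\psi)=\delta^pe^{\alpha T}\Delta_*$ is real and has mean $Y_{-1}(T)$. Together with (14), this gives

$$Y_{-2-j}(T)=\overline{Y_j(T)},\qquad|Y_{-1}(T)|\le K\delta\|Y(T)\| .\tag{19}$$

For small $\delta$ it follows from (19) and (15) that

$$\|QY(T)\|\le2\|PY(T)\|\le2\|Y(\tau_0)\|+2\int_{\tau_0}^T\|q\| .$$

Now apply Lemma 4 and (17) on $[\tau_0,T]$:

$$[Y]\le6\|Y(\tau_0)\|+6\int_{\tau_0}^T\|q\|\le K+\tfrac12[Y].$$

The quantity $[Y]$ is finite because $Y$ is analytic. Hence $[Y]\le K$.

*Step 2: only one harmonic survives.* By (17) we now have $\int_\tau^T\|q\|\le K/\tau$. For $\tau_0\le\tau\le T/2$, the inequalities (15) on $[\tau,T]$ and the equation $Y_0'=q_0$ give

$$
\sum_{j>0}|Y_j(T)|+|Y_0(T)-Y_0(\tau)|+\|QY(\tau)\|\le Ke^{-\alpha(T-\tau)}+\frac K\tau\le\frac K\tau .\tag{20}
$$

Take $\tau=T/2$ and use (19). We obtain

$$\delta^pe^{\alpha T}\Delta_*=2\operatorname{Re}\big(Y_0(T)e^{-i\psi}\big)+O(\delta).$$

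*Step 3: its amplitude converges.* Let $\tilde\delta\le\delta$, so that $\tilde T\ge T$. On $[\tau_0,T/2]$ the difference $\phi=Y-\tilde Y$ satisfies

$$
\partial_\tau\phi+i\alpha\partial_\psi\phi=A_1\partial_\psi\phi+A_0\phi+(A_1-\tilde A_1)\partial_\psi\tilde Y+(A_0-\tilde A_0)\tilde Y .
$$

By (16) and Step 1, the norms of the last two terms have integral at most $K\delta^2(1+T)\le K\delta$. By (18), $\|P\phi(\tau_0)\|\le K\delta^2$. Applying (20) at $\tau=T/2$ to both $Y$ and $\tilde Y$ gives $\|Q\phi(T/2)\|\le K\delta$.

Lemma 4 and (17) now yield $[\phi]\le K\delta+\frac16[\phi]$, so $[\phi]\le K\delta$. Using (20) once more,

$$|Y_0(T)-\tilde Y_0(\tilde T)|\le|\phi_0(T/2)|+K\delta\le K\delta .$$

By the Cauchy criterion, $Y_0(T)$ has a limit $C$ as $\delta\to0$. Letting $\tilde\delta\to0$ gives $Y_0(T)=C+O(\delta)$. ∎

The constant $C$ is determined by $\Delta_*$, so it does not depend on $T_0$.

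## 7. End of the proof of the Theorem

On the bottom edge $s=t-iT$, equation (12) is a real transport equation with $G^-,B=O(\delta^2)$. The edge has length $O(1/\delta)$. Along a characteristic, $\psi+\alpha t$ therefore changes by $O(\delta)$, and $\rho^p\Delta$ changes by a factor $1+O(\delta)$. So Proposition 5 extends to the whole edge:

$$\rho^3\Delta=2\rho^{-2/\beta}e^{-\alpha T}\Big[\operatorname{Re}\big(Ce^{-i(\psi+\alpha t)}\big)+O(\delta)\Big].\tag{21}$$

It remains to undo the change of variables (2). Fix $|u|\le T_0$ and $\bar\theta$, and let $\rho_0=\delta/\cosh\beta u$. In the plane $\bar z=\delta\tanh\beta u$, consider the radial segment with angle $\bar\theta$ and $\rho_0/2\le k\bar r\le2\rho_0$. By (2), on this segment

$$r=k\bar r+O(\delta^3),\qquad\theta=\bar\theta+O(\delta^2),\qquad t=\frac u\delta+\frac{b_2}{2\beta}\cosh^2\beta u+O(\delta).$$

Hence, by (8),

$$\rho=\rho_0(1+O(\delta)),\qquad\psi+\alpha t=\bar\theta+\vartheta(u,\mu)+\frac{\alpha b_2}{2\beta}+O(\delta).\tag{22}$$

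The two annuli are the zero sets of $\Phi^\pm=E-\rho^3V^\pm(s,\psi)$. Along the segment $dz/d\bar r=O(\delta^2)$, so $ds/d\bar r$ and $d\psi/d\bar r$ are bounded. The functions $V^\pm$ and their first derivatives are $O(\delta)$; for $\partial_sV^\pm$ this follows from $\mathcal N(V^\pm)=0$. Therefore

$$\Phi^\pm=k^2\bar r^2-\rho_0^2+O(\delta^3),\qquad\frac{d\Phi^\pm}{d\bar r}=2k^2\bar r\,(1+O(\delta)).$$

So each $\Phi^\pm$ has exactly one zero $\bar r^\pm$ on the segment, and $k\bar r^\pm=\rho_0(1+O(\delta))$. At $\bar r^-$ we have $\Phi^+=\rho^3\Delta$. The mean value theorem gives

$$\bar r^--\bar r^+=\frac{\rho^3\Delta}{2k\rho_0}\,(1+O(\delta)).$$

Substituting (21) and (22), we obtain the formula in (b) with

$$C_1+iC_2=k^{-2}e^{-i\alpha b_2/(2\beta)}\,C .$$

This completes the proof. ∎

**Remark.** As in [2], the constants $C_1,C_2$ depend only on the vector field at $\mu=\nu=0$. To see this, let the tilde refer to a second unfolding (1) of the same field, with a common choice of $K_0,N,\kappa$. Corresponding germs $O_n$ then agree at $\mu=\nu=0$, so their difference is $O(\delta^2|s|^{2-n})$ in the coordinates (8). Lemma 1 and all later comparisons hold unchanged, and Step 3 of Proposition 5 shows that the two limits coincide. Like [2, Theorem 1.1], our theorem does not assert that these constants are nonzero.
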